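\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\A{\mathbb{A}}
\def\L{\mathbb{L}}
\def\1{\mathbf{1}}
\def\ep{\varepsilon}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\cov}{Cov}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Root-$n$ estimation of the marginal density of a time series\\ without a parametric model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the marginal density of a stationary process $X_t=m_t+\sigma_t\ep_t$ whose conditional mean, volatility and noise density are all unknown and nonparametric. If the noise density has $\alpha\geq 2$ derivatives, we show how to turn any estimate of $(m_t,\sigma_t)$ with accuracy $n^{-1/(2\alpha)}$ into a root-$n$ consistent estimate of the marginal density. The exponent $1/(2\alpha)$ cannot be lowered. We then consider autoregressions with $d$ lags whose mean and volatility have H\"older smoothness $s>0$. Under a bounded density condition on $(v-m_t)/\sigma_t$, we prove that root-$n$ estimation of the marginal density at $v$ is possible if and only if $\alpha\geq 1+d/(2s)$. In particular, for a smooth noise there is a root-$n$ consistent and asymptotically normal estimator for every $d$ and every $s>0$. The estimator is a residual-based $U$-statistic with a correction of finite rank.
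\end{abstract}

\section{Introduction}
Kernel estimators of the marginal density of a stationary time series converge more slowly than $n^{-1/2}$. One can do better when the series is driven by independent innovations. If
\begin{equation}\label{model}
X_t=m_t+\sigma_t\ep_t,\quad t\in\Z,
\end{equation}
where $m_t$ and $\sigma_t$ are functions of the past and the noise $\ep_t$ has density $f$, the marginal density is an expectation,
\begin{equation}\label{target}
f_X(v)=\E\left[\frac{1}{\sigma_t}f\left(\frac{v-m_t}{\sigma_t}\right)\right].
\end{equation}
Since the work of \citet{Frees}, see also \citet{GM}, it is known that densities of this kind can be estimated at the rate $n^{-1/2}$ by local $U$-statistics. This was shown for moving averages by \citet{SC}, for invertible linear processes by \citet{SW07} and for parametric nonlinear autoregressions by \citet{KZW}. \citet{Tru}, answering a question of \citet{Zhao}, treated model (\ref{model}) with an unknown $f$ when $m_t$ and $\sigma_t$ are known up to a finite-dimensional parameter that is estimated at the rate $n^{-1/2}$. That paper is our starting point.

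All these results require a linear or parametric form of the dynamics. For regression models with a nonparametric mean, convolution-type estimators of the response density were studied by \citet{ST}, \citet{EJ}, \citet{SW13} and \citet{LT}. See also the recent paper of \citet{ZH}. For instance, \citet{SW13} obtain an efficient root-$n$ estimator for independent data, one covariate and a twice differentiable increasing regression function, and \citet{EJ} allow several covariates. The usual approach is to insert a particular smoother into the $U$-statistic and to linearize. It needs a smoother that converges fast, and none exists when there are many lags or when the dynamics are rough. To our knowledge, it was not known whether the rate $n^{-1/2}$ survives in this situation, and no necessary smoothness condition was available.

In this paper, we answer both questions. Let $f$ have $\alpha\geq2$ derivatives. Our first result starts from an arbitrary estimate of $(m_t,\sigma_t)$, of which only the accuracy $\delta$ matters, and produces an estimate of $f_X(v)$ with an error of order $n^{-1/2}+\delta^{\alpha}$. Any polynomial accuracy is therefore enough when the noise is smooth. Our second result concerns the autoregression with $d$ lags whose mean and volatility are arbitrary functions of H\"older smoothness $s$. We show that
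$$f_X(v)\mbox{ can be estimated at the rate }n^{-1/2}\quad\Longleftrightarrow\quad \alpha\geq 1+\frac{d}{2s}.$$
Below this threshold, every estimator loses a power of $n$. As in the parametric theory, we assume throughout that $(v-m_t)/\sigma_t$ has a sufficiently regular distribution, here a bounded density.

Our method is related to higher-order influence functions \citep{RLTV} and to higher-order Neyman orthogonality \citep{MSZ}. Projecting on the span of successive derivatives of a likelihood is a known device, see \citet{WL} and \citet{BJW}. In those papers the form of the likelihood is known. \citet{JMS} obtain errors of order $n^{-1/2}+\delta^r$ with an unknown independent noise, for cumulants and for the slope of a partially linear model. Treating the first estimate as a black box follows \citet{BKW}. The specific difficulty here is that the target and the space on which one projects both depend on the whole function $f$, which cannot be estimated at the rate $n^{-1/2}$. Moreover, the derivatives spanning this space can be linearly dependent, as they are for a Gaussian noise.

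The value $1+d/(2s)$ agrees with the threshold for smooth functionals of a Gaussian mean of effective dimension $n^{d/(2s+d)}$, see \citet{INK} and \citet{KZ}. Their lower bounds concern least favorable functionals and do not apply to (\ref{target}). Ours uses priors with matching moments, as in \citet{LNS}, and a self-similar function inspired by the example of \citet{Whi}.

The rest of the paper has three parts. Section 2 describes the estimator and states its properties for a general process of the form (\ref{model}). Section 3 treats examples and gives the threshold for nonparametric autoregressions. Section 4 contains the proofs.

\section{Marginal density estimation from an arbitrary predictor}
\subsection{Model and estimator}
Let $(X_t)_{t\in\Z}$ be a strictly stationary solution of (\ref{model}) and let $\cF_t=\sigma(X_t,X_{t-1},\ldots)$. We assume that $m_t$ and $\sigma_t>0$ are fixed measurable functions of $(X_{t-1},X_{t-2},\ldots)$ and that $\ep_t$ is independent of $\cF_{t-1}$. We observe $X_1,\ldots,X_n$. With $N=\lfloor n/7\rfloor$, we use four separated blocks and the corresponding averages,
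$$\cI_i=\{2iN+1,\ldots,(2i+1)N\},\qquad \A_iY=\frac1N\sum_{t\in\cI_i}Y_t,\qquad i=0,1,2,3.$$

A \emph{predictor} is a pair of measurable functions $\overline m$ and $\overline\sigma>0$ on $\R^q$, computed from the block $\cI_0$ by any method. We write $\overline m_t$ and $\overline\sigma_t$ for their values at $(X_{t-1},\ldots,X_{t-q})$. Fix an integer $\alpha\geq2$. The \emph{accuracy} $\delta$ of the predictor is defined by
$$e_t=\min\left\{1,\frac{|\overline m_t-m_t|}{\sigma_t}+\left|\log\frac{\overline\sigma_t}{\sigma_t}\right|\right\},\qquad \delta=\left(\E\, e_t^p\right)^{1/p},\qquad p=2\alpha-\frac12 .$$
In this expectation, the functions $\overline m,\overline\sigma$ are held fixed and are evaluated on an independent copy of the process. Thus $\delta$ is a function of the block $\cI_0$.

Let $K$ be an even $\mathcal{C}^\infty$ function supported in $[-1,1]$, with integral $1$ and vanishing moments of orders $1,\ldots,\alpha$. Set $K_b(x)=b^{-1}K(x/b)$. We work on the $\arsinh$ scale, which makes moment conditions unnecessary. Define
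$$R_t=\arsinh\frac{X_t-\overline m_t}{\overline\sigma_t},\qquad L_t=\arsinh\frac{v-\overline m_t}{\overline\sigma_t},\qquad w_t=\frac{1}{\overline\sigma_t\cosh L_t},$$
$$k_t=K_b(\cdot-R_t),\qquad \kappa_t=w_tK_b(\cdot-L_t).$$
We regard $k_t$ and $\kappa_t$ as elements of $\L^2(\R)$, with scalar product $\ps{\cdot}{\cdot}$ and norm $\Vert\cdot\Vert$. The notation $\Vert\cdot\Vert$ is also used for operator norms.

On this scale, infinitesimal changes of location and of scale act on densities through the operators
$$\mathcal{A}u=(u/\cosh)',\qquad \mathcal{B}u=(u\tanh)'.$$
For a pair $j=(j_1,j_2)$ of nonnegative integers, set $|j|=j_1+j_2$ and $D_j=\mathcal{B}^{j_2}\mathcal{A}^{j_1}$. Let $\cJ=\{j:1\leq|j|\leq\alpha-1\}$. In the \emph{homoscedastic case}, we set $\sigma_t=\overline\sigma_t=1$ and keep only the indices with $j_2=0$. To a smooth function $u$ we associate the linear map
$$\cE(u):\R^{\cJ}\to\L^2(\R),\qquad \cE(u)a=\sum_{j\in\cJ}a_jb^{|j|}D_ju .$$
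Let $\Pi$ be the orthogonal projection on the span of the left singular vectors of $\cE(\A_1k)$ whose singular values exceed $b^{\alpha-3/4}$. Computing $\Pi$ amounts to diagonalizing a Gram matrix whose size depends only on $\alpha$. Our estimator is
\begin{equation}\label{estim}
\hat f_X(v)=\ps{\A_3\kappa}{\A_2k}+\A_3\ps{\Pi\kappa}{k}-\ps{\Pi\A_3\kappa}{\A_2k}.
\end{equation}

Formula (\ref{estim}) lies between two known estimators. For $\Pi=0$ it reduces to
$$\frac1{N^2}\sum_{t\in\cI_3}\sum_{t'\in\cI_2}w_t(K*K)_b(L_t-R_{t'}),$$
a version of the $U$-statistic of \citet{Tru}. This statistic has a small variance, but it is sensitive to the errors of the predictor. For $\Pi=\mathrm{Id}$ it is a Parzen--Rosenblatt type estimator, which is insensitive to these errors but has a variance of order $1/(nb)$. The errors of the predictor move the conditional density of $R_t$ in only finitely many directions, up to a remainder of order $\delta^\alpha$. We use the second estimator in these directions and the first one in all the others.

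\subsection{Assumptions and asymptotic behavior of the estimator}
Let $I$ be an interval, possibly reduced to a point, and let $B\geq1$ be a constant. We denote by $F(y)=f(\sinh y)\cosh y$ the density of $\arsinh\ep_t$.
\begin{description}
\item[A1] The $\beta$-mixing coefficients of $(X_t,m_t,\sigma_t)_{t\in\Z}$ satisfy $\beta(k)\leq Be^{-k/B}$.
\item[A2] The density $f$ is of class $\mathcal{C}^\alpha$ and $|f^{(i)}(x)|\leq B(1+|x|)^{-i-1-1/B}$ for $0\leq i\leq\alpha$.
\item[A3] We have $\sigma_t\geq1/B$. For $v\in I$, the variable $(v-m_t)/\sigma_t$ has a density bounded by $B$.
\item[A4] The smallest \emph{nonzero} eigenvalue of the matrix $(\ps{D_iF}{D_jF})_{i,j\in\cJ}$ is at least $1/B$.
\end{description}
Assumption {\bf A2} holds for every $\alpha$, with a suitable $B$, for the Gaussian, logistic and Student densities.

\paragraph{Discussion of assumption A3.} This assumption plays the role of the square integrability condition of \citet{Tru}. It is stronger than that condition, but it asks for no smoothness. It holds, with a larger $B$, if for each value of the earlier observations the map $X_{t-1}\mapsto(v-m_t)/\sigma_t$ is piecewise $\mathcal{C}^1$, with a bounded number of pieces and a derivative bounded away from $0$. It fails for a homoscedastic model with one lag whose mean has a smooth extremum. This is a known obstacle for convolution estimators, see \citet{SW13}.

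\paragraph{Discussion of assumption A4.} The matrix may be singular. Hence {\bf A4} is \emph{no restriction for a given noise density}: it holds once $B$ is large enough, and only serves to make our bounds uniform. In the homoscedastic case it follows uniformly from {\bf A2}, after increasing $B$. Indeed, Fourier transformation shows that $f',\ldots,f^{(\alpha-1)}$ are linearly independent for any density with these derivatives. Moreover, by (\ref{envelope}) below and the Arzel\`a--Ascoli theorem, the functions $F$ form a relatively compact subset of $\L^1$ and of the Sobolev space $H^{\alpha-1}$.

\begin{theo}\label{rate}
Assume {\bf A1--A4}. Let $n^{-1/(2\alpha)}\leq b\leq1/\log n$ and consider any predictor with $q\leq B/b$ and $\overline\sigma\geq1/B$. For each $\eta>0$, there exist $C$ and $n_0$, depending only on $(\eta,\alpha,B,K)$, such that for $n\geq n_0$ and for every probability measure $\mu$ on $I$,
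$$\P\left(\int_I\left[\hat f_X(v)-f_X(v)\right]^2d\mu(v)>Cb^{2\alpha}\right)\leq\eta+\P(\delta>Bb).$$
In particular, if $b=n^{-1/(2\alpha)}$ and $\delta=O_\P(n^{-1/(2\alpha)})$, then $\sqrt n(\hat f_X-f_X)=O_\P(1)$ at each point of $I$, and in $\L^2(I)$ if $I$ is bounded.
\end{theo}

We next give the limit distribution. Let $R_t^0=\arsinh\ep_t$, $L_t^0$ and $w_t^0$ be the values of $R_t$, $L_t$ and $w_t$ when $(\overline m_t,\overline\sigma_t)=(m_t,\sigma_t)$. Let $u_1,\ldots,u_r$ be an orthonormal basis of $V=\mathrm{span}\{D_jF:j\in\cJ\}$, and let $\Pi_0$ be the orthogonal projection on $V$. By {\bf A3}, there is a bounded and integrable function $G_v$ such that $\int G_vu=\E[w_t^0u(L_t^0)]$ for all bounded $u$. We set
$$Y_{t,v}=\frac1{\sigma_t}f\left(\frac{v-m_t}{\sigma_t}\right)+w_t^0\sum_{i=1}^ru_i(L_t^0)\left[u_i(R_t^0)-\E u_i(R_t^0)\right],\qquad Z_{t,v}=(G_v-\Pi_0G_v)(R_t^0).$$

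\begin{theo}\label{clt}
Consider a fixed process and predictors as in Theorem \ref{rate}. Assume that $b=n^{-1/(2\alpha)}$ and $\delta=o_\P(n^{-1/(2\alpha)})$. Then for $v\in I$,
$$\hat f_X(v)-f_X(v)=\A_3\left(Y_{\cdot,v}-\E Y_{0,v}\right)+\A_2\left(Z_{\cdot,v}-\E Z_{0,v}\right)+o_\P(n^{-1/2}).$$
The finite-dimensional distributions of $\sqrt N(\hat f_X-f_X)$ converge to those of a centered Gaussian process with covariance
$$\sum_{t\in\Z}\cov(Y_{0,v},Y_{t,v'})+\cov(Z_{0,v},Z_{0,v'}).$$
\end{theo}

\paragraph{Notes}
\begin{enumerate}
\item No expansion of the predictor and no undersmoothing are required. The limit distribution does not depend on the predictor.
\item The exponent $1/(2\alpha)$ is optimal, see Corollary \ref{sharp}. We make no claim about the optimality of the asymptotic variance or about convergence in the supremum norm.
\end{enumerate}

\section{Examples and optimality}
\subsection{Nonparametric autoregressions}\label{npar}
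Let $\mathbf{X}_t=(X_{t-1},\ldots,X_{t-d})$ and consider the model
\begin{equation}\label{charn}
X_t=m(\mathbf{X}_t)+\sigma(\mathbf{X}_t)\ep_t .
\end{equation}
For $s>0$, the norm of $\mathcal{C}^s(\R^d)$ controls the derivatives of order at most $\lceil s\rceil-1$ and the H\"older constants, with exponent $s-\lceil s\rceil+1$, of those of highest order. We fix $v\in\R$ and use two assumptions.
\begin{description}
\item[H1] The functions $m$ and $\sigma$ have $\mathcal{C}^s(\R^d)$ norms at most $B$, and $\sigma\geq1/B$.
\item[H2] The density $f$ is of class $\mathcal{C}^\alpha$, with mean $0$ and variance $1$. Moreover $|f^{(i)}(x)|\leq Be^{-|x|/B}$ for $0\leq i\leq\alpha$, and $|f'(x)|\leq B(1+|x|)f(x)$.
\end{description}
By {\bf H2} and Gronwall's lemma, $f$ is bounded below on each compact set by a positive constant depending only on $B$ and on the set. Hence the chain $(\mathbf{X}_t)$ satisfies Doeblin's condition in $d$ steps. Equation (\ref{charn}) has a unique stationary solution, and {\bf A1--A2} hold with a constant depending only on $(\alpha,d,B)$.

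Let $\cM_1$ be the class of models (\ref{charn}) that satisfy {\bf H1}, {\bf H2}, {\bf A4} and {\bf A3} with $I=\{v\}$. Let $\cM_0$ be the corresponding homoscedastic class, in which $\sigma=1$ and neither {\bf A4} nor the value of the variance is imposed.

\begin{theo}\label{threshold}
Let $s>0$, let $d\geq1$ and $\alpha\geq2$ be integers, and let $\cM$ be $\cM_0$ or $\cM_1$.
\begin{enumerate}
\item If $\alpha\geq1+d/(2s)$, then for every $B$ the estimator (\ref{estim}), with $b=n^{-1/(2\alpha)}$ and the predictor defined below, satisfies
$$\lim_{C\to\infty}\limsup_{n\to\infty}\sup_{\cM}\P\left(\sqrt n\,|\hat f_X(v)-f_X(v)|>C\right)=0.$$
\item If $\alpha<1+d/(2s)$, then
$$\varrho_0:=\max\left\{\frac{2\alpha}{4\alpha+1},\frac{2\alpha}{2\alpha+2+d/s}\right\}<\frac12,$$
and for each $\varrho\in(\varrho_0,1/2)$ and all sufficiently large $B$,
\begin{equation}\label{lower}
\liminf_{n\to\infty}\inf_{T_n}\sup_{\cM}\P\left(|T_n-f_X(v)|\geq n^{-\varrho}\right)\geq\frac12 .
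\end{equation}
The infimum is over all estimators based on $X_1,\ldots,X_n$.
\end{enumerate}
\end{theo}

\paragraph{The predictor.} We fit polynomials of degree at most $\lceil s\rceil-1$. Fix an integer $H$ with the following property: if a cube is cut into $H^d$ equal cells and a point $x_i$ is chosen in each cell, then $\max_i|P(x_i)|\geq\frac12\sup|P|$ on the cube for every such polynomial $P$. Any large $H$ will do, by equivalence of norms. We take $H=1$ if $s\leq1$.

A dyadic cube of side $2^{-j}$, $j\geq0$, is called \emph{full} if each of its cells is visited at least $n_j=\lceil4^{js}\rceil$ times by $(\mathbf{X}_t)_{d<t\leq N}$. Given $x\in\R^d$, take the smallest full cube containing $x$ and keep the first $n_j$ visits to each of its cells. Fit polynomials in $\mathbf{X}_t$ to $X_t$ and to $X_t^2$ by least squares. Let $\overline m(x)$ be the value of the first fit at $x$, truncated to $[-B,B]$, and let $\overline m_2(x)$ be the value of the second. Set $\overline\sigma^2=\max(\overline m_2-\overline m^2,B^{-2})$, or $\overline\sigma=1$ in the homoscedastic case. If no full cube contains $x$, set $\overline m(x)=0$ and $\overline\sigma(x)=1$.

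\begin{cor}\label{nocurse}
Let $d\geq1$ and $s>0$ be arbitrary. Consider a model (\ref{charn}) that satisfies {\bf H1} and {\bf A3}. Suppose that for every $\alpha$ the noise satisfies {\bf H2} with some $B$, as a Gaussian noise does. Then, for any integer $\alpha>1+d/(2s)$, the estimator of Theorem \ref{threshold} is root-$n$ consistent and asymptotically normal, with the limit given in Theorem \ref{clt}.
\end{cor}

\begin{cor}\label{sharp}
Let $0<\gamma_1<1/(2\alpha)$. There exist $\varrho<1/2$, a constant $B$ and a sequence of known nonrandom predictors such that (\ref{lower}) holds with $\cM$ replaced by the class of processes that satisfy {\bf A1--A4} with $I=\{v\}$ and $e_t\leq n^{-\gamma_1}$ almost surely.
\end{cor}

\paragraph{Notes}
\begin{enumerate}
\item With two derivatives for the noise, as in \citet{Tru}, root-$n$ estimation is possible exactly when $s\geq d/2$. For Lipschitz dynamics, it is possible exactly when $\alpha\geq1+d/2$.
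\item A simple case of Corollary \ref{nocurse} is $X_t=\arctan X_{t-1}+m_1(X_{t-2},\ldots,X_{t-d})+\ep_t$, where $m_1$ is any bounded H\"older function. Here {\bf A3} follows by conditioning on $\cF_{t-2}$. The estimator uses neither this form of the mean nor the form of the noise density.
\item Below the threshold, Theorem \ref{rate} with $b=n^{-s/(2s+d)}$ and Lemma \ref{pilot} give the rate $n^{-\alpha s/(2s+d)}$. We do not determine the exact minimax exponent in that range.
\end{enumerate}

\subsection{Parametric models}
Suppose that the predictor is obtained by inserting an estimate $\hat\theta$ in a parametric specification truncated at $q$ lags. Suppose that for $\theta$ near $\theta_0$ its accuracy is at most $C(\Vert\theta-\theta_0\Vert+a^q)$, with $a<1$. With $q=\lfloor(\log n)^2\rfloor$, Theorem \ref{clt} applies as soon as $\hat\theta-\theta_0=o_\P(n^{-1/(2\alpha)})$. So $\hat\theta$ need not be root-$n$ consistent or asymptotically linear. Our assumptions and those of \citet{Tru} are not nested, since that paper uses a coupling condition in place of {\bf A1} and a square integrability condition in place of {\bf A3}.

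\section{Proofs of the results}
The letters $C$ and $c$ denote positive constants that do not depend on $n$, on $v\in I$ or on the process in the class under consideration. We always take $n$ large. In Sections \ref{blocks}--\ref{proofclt} we often use $n^{-1/2}\leq b^\alpha$.

\subsection{Reduction to independent blocks and small errors}\label{blocks}
Enlarge each of $\cI_1,\cI_2,\cI_3$ by the $q$ preceding indices, and attach to each block the variables $(X_t,m_t,\sigma_t)$. The joint law of the four blocks is within total variation distance $3\beta(N-q)\to0$ of the product of their laws. We may therefore assume that they come from four independent copies of the process. Conditioning on $\cI_0$, we may also assume that the predictor is nonrandom and that $\delta\leq Bb$. For Theorem \ref{clt} we may assume $\delta=o(b)$.

Let $Y_t$ be a fixed function of $(X_{t'},m_{t'},\sigma_{t'})_{t-q\leq t'\leq t}$ with values in a Hilbert space, such that $\Vert Y_t\Vert\leq Cn$. Then
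\begin{equation}\label{mix}
\E\Vert\A_iY-\E Y_t\Vert^2\leq\frac{C}{nb}\E\Vert Y_t\Vert^2+\frac{C}{n^2}.
\end{equation}
To see this, bound the covariance at lag $k$ by $\E\Vert Y_t\Vert^2$ if $k\leq q+C\log n=O(1/b)$, and by $Cn^2\beta(k-q)$ otherwise.

Next, on the event $\{e_t=1\}$, which has probability at most $\delta^p$, we replace $(\overline m_t,\overline\sigma_t)$ by $(m_t,\sigma_t)$ in $k_t$ and $\kappa_t$. We do \emph{not} change $\Pi$, and we keep the notation $\hat\cE$ for the original operator $\cE(\A_1k)$. The norms of $\kappa_t$, $k_t$ and $b^{|j|}D_jk_t$ are at most $Cb^{-1/2}$. Hence the replacement changes $\cE(\A_1k)$, and changes (\ref{estim}) uniformly in $v$, by at most
\begin{equation}\label{bad}
\frac Cb\sum_{i=1}^3\A_i\1_{\{e=1\}},\qquad\mbox{whose mean is at most }Cb^{p-1}\leq Cb^{\alpha+1/2}.
\end{equation}
From now on, all other quantities refer to the modified predictor. We set
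$$z_t=\left(\frac{\overline m_t-m_t}{\sigma_t},\log\frac{\overline\sigma_t}{\sigma_t}\right),\qquad\zeta_t=|z_t|/b,$$
where $|z|=|z_1|+|z_2|$. Then $z_t$ is $\cF_{t-1}$-measurable, $|z_t|\leq1$ and $\E\zeta_t^p\leq(\delta/b)^p$.

\subsection{Three preliminary lemmas}
The conditional density of $R_t$ given $\cF_{t-1}$ is $F_{z_t}$, where
$$F_z(y)=e^{z_2}f(z_1+e^{z_2}\sinh y)\cosh y .$$
We have $F_0=F$ and
\begin{equation}\label{exact}
w_tF_{z_t}(L_t)=\frac1{\sigma_t}f\left(\frac{v-m_t}{\sigma_t}\right),\qquad \E[k_t\,|\,\cF_{t-1}]=K_b*F_{z_t}.
\end{equation}
We write $\Vert u\Vert_*=\Vert u\Vert+\Vert u\Vert_\infty$.

\begin{lem}\label{taylor}
For $|z|\leq1$, $0\leq i<\alpha$ and $0\leq|l|<\alpha$,
$$\Vert\partial_y^i(K_b*F_z-F_z)\Vert_*\leq Cb^{\alpha-i},\qquad\Vert\partial_y^i(F_z-F)\Vert_*\leq C|z|,$$
$$\Big\Vert D_lF_z-\sum_{0\leq|j|<\alpha-|l|}\frac{z^j}{j!}D_lD_jF\Big\Vert_*\leq C|z|^{\alpha-|l|}.$$
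For a fixed $f$, we have $\sup_{|z|\leq1}\Vert K_b*F_z-F_z\Vert_*=o(b^\alpha)$. Finally, for $l\neq0$, the operator $D_lD_j$ is a linear combination of the operators $D_{j'}$ with $1\leq|j'|\leq|l|+|j|$.
\end{lem}

\paragraph{Proof of Lemma \ref{taylor}.}
The function $\partial_y^i\partial_z^jF_z$ is a sum of terms $f^{(k)}(z_1+e^{z_2}\sinh y)$, $k\leq i+|j|$, each multiplied by a polynomial of degree at most $k+1$ in $(\sinh y,\cosh y)$ with bounded coefficients. Since $1+|z_1+e^{z_2}\sinh y|\geq c\cosh y$, assumption {\bf A2} gives
\begin{equation}\label{envelope}
|\partial_y^i\partial_z^jF_z(y)|\leq Ce^{-|y|/B},\qquad i+|j|\leq\alpha,\quad|z|\leq1.
\end{equation}
The map $u\mapsto u(\sinh)\cosh$ transforms $u\mapsto u'$ into $\mathcal{A}$ and $u\mapsto(xu)'$ into $\mathcal{B}$. Differentiating $e^{z_2}f(z_1+e^{z_2}x)$ at $z=0$, we get $\partial_z^jF_z|_{z=0}=D_jF$. Each $D_l$ is a differential operator of order $|l|$ with bounded coefficients. The three bounds now follow from (\ref{envelope}) and Taylor's formula in $y$ or in $z$.

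For a fixed $f$, the function $\partial_y^\alpha F_z(y)$ is continuous in $(z,y)$ and satisfies (\ref{envelope}). Its modulus of continuity under translations, for $\Vert\cdot\Vert_*$, therefore tends to $0$ uniformly in $z$. As the moment of order $\alpha$ of $K$ vanishes, the bias is $o(b^\alpha)$. The last statement follows from the identity $\mathcal{A}\mathcal{B}=\mathcal{B}\mathcal{A}+\mathcal{A}$. $\square$

\medskip
We set $W_i=\A_ik-\E k_t$ for $i=1,2$.

\begin{lem}\label{noise}
For $u\in\L^2(\R)$ and $0\leq|j|<\alpha$,
$$\E\left[\ps{u}{b^{|j|}D_jk_t}^2\,\big|\,\cF_{t-1}\right]\leq C\Vert u\Vert^2,\qquad\E\ps{u}{b^{|j|}D_jW_i}^2\leq\frac Cn\Vert u\Vert^2,\qquad\E\Vert b^{|j|}D_jW_i\Vert^2\leq\frac C{nb}.$$
\end{lem}

\paragraph{Proof of Lemma \ref{noise}.}
The function $b^{|j|}D_jk_t$ is bounded by $C/b$ and supported in $[R_t-b,R_t+b]$. Hence $\ps{u}{b^{|j|}D_jk_t}^2\leq Cb^{-1}\int_{|y-R_t|\leq b}u(y)^2dy$. The first bound follows because $F_{z_t}$ is bounded.

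Now $W_i$ is the sum of the average of the martingale differences $k_t-K_b*F_{z_t}$ and of the centered average of $K_b*(F_{z_t}-F)$. The martingale part satisfies the last two bounds by orthogonality. For the other part, Lemma \ref{taylor} gives $\Vert D_j(K_b*(F_{z_t}-F))\Vert\leq C|z_t|$. By (\ref{mix}), its expected squared norm after applying $D_j$ is at most $C\delta^2/(nb)+C/n^2\leq C/n$. $\square$

\medskip
The variable $L_t$ need not have a bounded density. The next lemma shows that {\bf A3} is nevertheless enough. Let $\kappa_t^0=w_t^0K_b(\cdot-L_t^0)$.

\begin{lem}\label{spread}
Let $u\in\L^2(\R)$ and let $\gamma_t$ be a function of $z_t$ with $|\gamma_t|\leq2b^{1-\alpha}$. Then
\begin{equation}\label{sp1}
\E\left[\ps{\kappa_t}{u}^2(2+\zeta_t)^{-3/2}\right]\leq C\Vert u\Vert^2,
\end{equation}
\begin{equation}\label{sp2}
\E\Vert\A_3(\gamma\kappa)\Vert^2\leq C\,\E\left[\gamma_t^2(2+\zeta_t)^{3/2}\right]+Cn^{-2},
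\end{equation}
\begin{equation}\label{sp3}
\Vert\E(\kappa_t-\kappa_t^0)\Vert^2\leq C\,\E\left[\min(1,\zeta_t)^2(2+\zeta_t)^{3/2}\right].
\end{equation}
\end{lem}

\paragraph{Proof of Lemma \ref{spread}.}
We have $\sinh L_t^0=z_{t,1}+e^{z_{t,2}}\sinh L_t$. The function $\arsinh$ is $1$-Lipschitz and $|\arsinh(e^ax)-\arsinh x|\leq|a|$. Therefore $|L_t-L_t^0|\leq|z_t|$ and $|\log(w_t/w_t^0)|\leq2|z_t|$. It follows that $|\kappa_t|\leq Ca_t$ and $|\kappa_t-\kappa_t^0|\leq C\min(1,\zeta_t)a_t$, where
$$a_t(y)=\frac{\1_{\{|y-L_t|\leq b\}}+\1_{\{|y-L_t^0|\leq b\}}}{b\cosh L_t^0}.$$
On the support of $a_t$ we have $1+|y-L_t^0|/b\leq2+\zeta_t$. By the Cauchy--Schwarz inequality,
$$\ps{a_t}{|u|}^2(2+\zeta_t)^{-3/2}\leq\frac{C}{\cosh^2L_t^0}\int u(y)^2\,\frac1b\left(1+\frac{|y-L_t^0|}b\right)^{-3/2}dy.$$
The density of $L_t^0$ is at most $B\cosh$, so the right-hand side has mean at most $C\Vert u\Vert^2$. This proves (\ref{sp1}).

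A second use of the Cauchy--Schwarz inequality gives, for any random variable $\gamma$,
$$\left(\E\left[|\gamma|\ps{a_t}{|u|}\right]\right)^2\leq C\Vert u\Vert^2\,\E\left[\gamma^2(2+\zeta_t)^{3/2}\right].$$
Taking the supremum over $\Vert u\Vert\leq1$, we obtain (\ref{sp3}), and we see that $\Vert\E(\gamma_t\kappa_t)\Vert^2$ is bounded by the right-hand side of (\ref{sp2}). By (\ref{mix}), the variance of $\A_3(\gamma\kappa)$ is at most $C\E\gamma_t^2/(nb^2)+Cn^{-2}$. Since $nb^2\geq1$, (\ref{sp2}) follows. $\square$

\subsection{The estimated projection}
The projection $\Pi$ converges slowly. The main point of the proof is that it still captures the functions $b^{|j|}D_jF$ up to an error of order $b^\alpha$, when this error is tested against a function independent of $\cI_1$. We write $\Pi^\perp=\mathrm{Id}-\Pi$.

\begin{lem}\label{proj}
For each $\eta>0$, there are a constant $C$ and an event $\Omega_1$ of probability at least $1-\eta$, depending only on the block $\cI_1$, on which
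$$\mathrm{rank}\,\Pi=r,\qquad\Vert\Pi-\Pi_0\Vert\leq Cb^{1/2},\qquad\sup_{t,v}\Vert\Pi\kappa_t\Vert\leq C,$$
and, for all $G\in\L^2(\R)$ and $j\in\cJ$,
\begin{equation}\label{key}
\left|\ps{G}{\Pi^\perp b^{|j|}D_jF}\right|\leq Cb^\alpha\Vert G\Vert+C\sum_{l\in\cJ}\left|\ps{G}{b^{|l|}D_lW_1}\right|.
\end{equation}
\end{lem}

\paragraph{Proof of Lemma \ref{proj}.}
\begin{enumerate}
\item We first study $\cE(\E k_t)$. For $l\in\cJ$, Lemma \ref{taylor} and (\ref{exact}) give, in $\L^2(\R)$,
$$b^{|l|}D_l\E k_t=b^{|l|}D_lF+\sum_{1\leq|j|<\alpha-|l|}\frac{b^{|l|}\,\E z_t^j}{j!}D_lD_jF+O(b^\alpha).$$
Expand $D_lD_j$ on the operators $D_{j'}$, $1\leq|j'|\leq|l|+|j|$. Since $|\E z_t^j|\leq Cb^{|j|}$, the term of index $j$ gives to $b^{|j'|}D_{j'}F$ a coefficient $O(b^{|l|+|j|-|j'|})$. This is always $O(1)$, and it is $O(b)$ when $|j'|\leq|l|$. Hence
$$\cE(\E k_t)=\cE_0+O(b^\alpha),\qquad\cE_0=\cE(F)M,$$
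where the nonrandom matrix $M$ is the sum of the identity, a bounded strictly triangular matrix and a matrix of norm $O(b)$. So $M$ and $M^{-1}$ are bounded. The range of $\cE_0$ is $V$, and by {\bf A4} its $r$ nonzero singular values are at least $cb^{\alpha-1}$.

\item Write $\hat\cE=\cE_0+\Xi$ and $\Xi=\cE(W_1)+\Xi'$. By the first point and (\ref{bad}), $\E\Vert\Xi'\Vert\leq Cb^\alpha$. Lemma \ref{noise} gives $\E\Vert\Pi_0\cE(W_1)\Vert^2\leq C/n$ and $\E\Vert\cE(W_1)\Vert^2\leq C/(nb)$. By Markov's inequality, there is an event $\Omega_1$ of probability at least $1-\eta$ on which
\begin{equation}\label{xi}
\Vert\Xi'\Vert\leq Cb^\alpha,\qquad\Vert\Pi_0\Xi\Vert\leq Cb^\alpha,\qquad\Vert\Xi\Vert\leq Cb^{\alpha-1/2}.
\end{equation}
We work on this event. The singular values of $\hat\cE$ and $\cE_0$ differ by at most $\Vert\Xi\Vert$. Hence exactly $r$ singular values of $\hat\cE$ exceed $b^{\alpha-3/4}$, and $\Vert\Pi^\perp\hat\cE\Vert\leq\Vert\Xi\Vert$. It follows that $\Vert\Pi^\perp\cE_0\Vert\leq2\Vert\Xi\Vert$. As $\Pi$ and $\Pi_0$ have the same rank,
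$$\Vert\Pi-\Pi_0\Vert=\Vert\Pi^\perp\Pi_0\Vert\leq\frac{2\Vert\Xi\Vert}{cb^{\alpha-1}}\leq Cb^{1/2}.$$
This is the usual perturbation argument of \citet{Wed}. The functions $u_i$ are bounded and Lipschitz by {\bf A4} and (\ref{envelope}), and $\int|\kappa_t|\leq C$. So $\Vert\Pi_0\kappa_t\Vert\leq C$. Since $\Vert\kappa_t\Vert\leq Cb^{-1/2}$, we get $\Vert\Pi\kappa_t\Vert\leq C$. From (\ref{xi}) we also obtain
\begin{equation}\label{pixi}
\Vert\Pi\Xi\Vert\leq\Vert\Pi_0\Xi\Vert+\Vert\Pi-\Pi_0\Vert\,\Vert\Xi\Vert\leq Cb^\alpha.
\end{equation}

\item Let $P$ and $P_0$ be the projections of $\R^\cJ$ on the spans of the first $r$ right singular vectors of $\hat\cE$ and of $\cE_0$. The same argument, applied to the adjoints, gives $\Vert P-P_0\Vert\leq1/2$. So $P_0$ maps the range of $P$ onto the range of $P_0$, with an inverse of norm at most $2$. We have $\cE_0=\cE_0P_0$, and $b^{|j|}D_jF$ is the image under $\cE_0$ of a column of $M^{-1}$. Hence there is a vector $a$ in the range of $P$, of norm at most $C$, such that $b^{|j|}D_jF=\cE_0a$. The function $\hat\cE a$ belongs to the range of $\Pi$. Therefore
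$$\Pi^\perp b^{|j|}D_jF=-\Pi^\perp\Xi a=-\cE(W_1)a-\Xi'a+\Pi\Xi a,$$
and (\ref{key}) follows from (\ref{xi}) and (\ref{pixi}). $\square$
\end{enumerate}

\subsection{Proof of Theorem \ref{rate}}
Set $f_t=K_b*F_{z_t}$, so that $\E f_t=\E k_t$. Up to the error (\ref{bad}), the estimator equals $\A_3\ps{\Pi\kappa}{k}+\ps{\Pi^\perp\A_3\kappa}{\A_2k}$. This is $S_1+S_2+S_3-S_4$, where
\begin{align*}
S_1&=\frac1N\sum_{t\in\cI_3}\ps{\kappa_t}{f_t},& S_2&=\frac1N\sum_{t\in\cI_3}\ps{\Pi\kappa_t}{k_t-f_t},\\
S_3&=\ps{\Pi^\perp\A_3\kappa}{W_2},& S_4&=\frac1N\sum_{t\in\cI_3}\ps{\Pi^\perp\kappa_t}{f_t-\E f_t}.
\end{align*}
\begin{enumerate}
\item We have $\ps{\kappa_t}{f_t}=w_t(K_b*K_b*F_{z_t})(L_t)$. By Lemma \ref{taylor} and (\ref{exact}), this differs from $\sigma_t^{-1}f((v-m_t)/\sigma_t)$ by at most $Cb^\alpha$. The latter variable is bounded and has mean $f_X(v)$. By {\bf A1}, $\E[S_1-f_X(v)]^2\leq Cb^{2\alpha}$.

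\item Given the block $\cI_1$, the terms of $S_2$ are martingale differences. By Lemmas \ref{noise} and \ref{proj}, $\E[S_2^2\1_{\Omega_1}]\leq C/n$.

\item The function $\Pi^\perp\A_3\kappa$ is independent of $W_2$. Lemma \ref{noise} and (\ref{sp2}) with $\gamma_t=1$ give $\E S_3^2\leq C/n$.

\item By Lemma \ref{taylor},
$$f_t-\E f_t=\sum_{j\in\cJ}\gamma_{j,t}\,b^{|j|}D_jF+\rho_t,\qquad\gamma_{j,t}=\frac{z_t^j-\E z_t^j}{j!\,b^{|j|}},$$
with a remainder that satisfies
\begin{equation}\label{rem}
\E\Vert\rho_t\Vert_*\leq C\delta^\alpha+2\sup_{|z|\leq1}\Vert K_b*F_z-F_z\Vert_*\leq Cb^\alpha.
\end{equation}
On $\Omega_1$ we have $|\ps{\Pi^\perp\kappa_t}{\rho_t}|\leq(\int|\kappa_t|+\Vert\Pi\kappa_t\Vert)\Vert\rho_t\Vert_*\leq C\Vert\rho_t\Vert_*$. Thus
$$|S_4-S_4'|\leq C\A_3\Vert\rho\Vert_*,\qquad S_4'=\sum_{j\in\cJ}\ps{\A_3(\gamma_j\kappa)}{\Pi^\perp b^{|j|}D_jF},$$
and this bound does not depend on $v$. Since $2|j|+3/2\leq p$, we have $\E[\gamma_{j,t}^2(2+\zeta_t)^{3/2}]\leq C(\delta/b)^2$. The function $\A_3(\gamma_j\kappa)$ is independent of $W_1$. Combining (\ref{key}), Lemma \ref{noise} and (\ref{sp2}), we obtain
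\begin{equation}\label{s4}
\E\left[(S_4')^2\1_{\Omega_1}\right]\leq Cb^{2\alpha}\left[(\delta/b)^2+n^{-2}\right].
\end{equation}
\end{enumerate}
The event $\Omega_1$ does not depend on $v$. We integrate the second moment bounds with respect to $\mu$ and apply Markov's inequality, which also handles (\ref{bad}) and (\ref{rem}). This proves the first assertion. The second one follows, since the assumptions remain true when $B$ is increased. $\square$

\subsection{Proof of Theorem \ref{clt}}\label{proofclt}
We now have $b^\alpha=n^{-1/2}$ and $\E\zeta_t^p\to0$. We argue on $\Omega_1$, whose probability is arbitrarily close to $1$. By the $o(b^\alpha)$ statement of Lemma \ref{taylor}, (\ref{rem}) and (\ref{s4}), we have $S_4=o_\P(n^{-1/2})$. By the same statement, $S_1$ differs from the average of $\sigma_t^{-1}f((v-m_t)/\sigma_t)$ over $\cI_3$ by $o(n^{-1/2})$.

Consider $S_2$. The operator $\Pi-\Pi_0$ has rank at most $2r$ and norm at most $Cb^{1/2}$. Applying (\ref{sp1}) to its eigenvectors on $\{\zeta_t\leq1\}$, and $\Vert\kappa_t\Vert^2\leq C/b$ elsewhere, we find that, given the block $\cI_1$,
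$$\E\Vert(\Pi-\Pi_0)\kappa_t\Vert^2\leq Cb+C\,\P(\zeta_t>1)\to0.$$
By Lemma \ref{noise}, we may replace $\Pi$ by $\Pi_0$ in $S_2$ at a cost $o_\P(n^{-1/2})$. As the $u_i$ are bounded and Lipschitz and $|R_t-R_t^0|\leq|z_t|$,
$$\ps{\Pi_0\kappa_t}{k_t}=w_t^0\sum_{i=1}^ru_i(L_t^0)u_i(R_t^0)+O(b+|z_t|).$$
After subtracting conditional means, the error terms are martingale differences whose variance tends to $0$. Hence $S_1+S_2=\A_3Y_{\cdot,v}+o_\P(n^{-1/2})$, and $\E Y_{t,v}=f_X(v)$.

Consider $S_3$. We have $\E\kappa_t^0=K_b*G_v\to G_v$ in $\L^2(\R)$. By (\ref{sp3}), (\ref{mix}) and $nb^2\to\infty$, we get $\Vert\A_3\kappa-G_v\Vert=o_\P(1)$. Lemma \ref{noise} and independence give $S_3=\ps{u}{W_2}+o_\P(n^{-1/2})$ with $u=G_v-\Pi_0G_v$. It remains to show that
\begin{equation}\label{last}
n\,\E\left[\ps{u}{W_2}-\A_2\left(u(R^0)-\E u(R_t^0)\right)\right]^2\to0 .
\end{equation}
If $u$ is replaced by a Lipschitz function with compact support, then $\ps{u}{k_t}-u(R_t^0)=O(b+|z_t|)$ and (\ref{last}) follows from (\ref{mix}). For any $u\in\L^2(\R)$, the left-hand side of (\ref{last}) is at most $C\Vert u\Vert^2$, by Lemma \ref{noise} and because the $R_t^0$ are i.i.d.\ with a bounded density. Hence (\ref{last}) extends to $\L^2(\R)$ by density.

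This proves the expansion. The variables $Y_{t,v}$ are bounded functions of $(X_t,m_t,\sigma_t)$, the variables $Z_{t,v}$ are bounded and i.i.d., and the two blocks are independent. We conclude with the Cram\'er--Wold device and the central limit theorem for bounded stationary sequences with summable mixing coefficients \citep{Ibr}. $\square$

\subsection{Proof of the first part of Theorem \ref{threshold} and of Corollary \ref{nocurse}}
\begin{lem}\label{pilot}
Assume {\bf H1--H2}. Let $a\in(0,1)$ satisfy $a(2s+d)\leq sp$. Then the predictor of Section \ref{npar} satisfies $\E\delta^p\leq Cn^{-a}$.
\end{lem}

If $\alpha\geq1+d/(2s)$, we can take $a=p/(2\alpha)$. Then $\delta=O_\P(n^{-1/(2\alpha)})$ uniformly over $\cM$, and Theorem \ref{rate} gives the first part of Theorem \ref{threshold}. If the inequality is strict, we can take $a>p/(2\alpha)$, and Theorem \ref{clt} gives Corollary \ref{nocurse}. The value of the noise variance is used below only to estimate $\sigma$, so the argument also covers $\cM_0$.

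\paragraph{Proof of Lemma \ref{pilot}.}
Let $\pi$ be the law of $\mathbf{X}_t$ and let $Q_j(x)$ be the dyadic cube of side $2^{-j}$ containing $x$. Let $e(x)$ be the value of $e_t$ when $\mathbf{X}_t=x$, so that $\delta^p=\int e^pd\pi$.
\begin{enumerate}
\item Along the infinite trajectory every cell is visited infinitely often. So the fits on $Q_j(x)$ are defined for every $j$. Let $e^{(j)}(x)$ be the corresponding error. By the choice of $H$, the retained points satisfy $n_j^{-1}\sum P(\mathbf{X}_t)^2\geq\frac14\sup_{Q_j(x)}P^2$. Hence the normalized Gram matrix of the monomials, rescaled to the cube, has a bounded inverse.

The regression functions $m$ and $m^2+\sigma^2$ differ from their Taylor polynomials by $O(2^{-js})$ on the cube. Whether an index $t$ is retained is decided by $\cF_{t-1}$. The noise term of the normal equations is therefore an average of $H^dn_j$ martingale differences with bounded conditional moments. By Burkholder's inequality, its $\L^p$ norm is at most $Cn_j^{-1/2}$. Hence $\E e^{(j)}(x)^p\leq C2^{-jsp}$. If $Q_j(x)$ is full, then $e(x)^p\leq\sum_{i\geq j}e^{(i)}(x)^p$. Thus, for every $j$,
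\begin{equation}\label{full}
\E e(x)^p\leq C2^{-jsp}+\P\left(Q_j(x)\mbox{ is not full}\right).
\end{equation}

\item Let $j_0$ be the smallest integer with $\min(n_{j_0},2^{j_0})\geq(\log n)^3$. Call a cube of side $2^{-j}$, $j\geq j_0$, \emph{heavy} if each of its cells has $\pi$-measure at least $4n_j/N$. A heavy cube is full with probability at least $1-n^{-2}$. Indeed, split the indices into $\ell=\lceil C\log n\rceil$ arithmetic progressions of step $\ell$. By {\bf A1}, along each of them the $\mathbf{X}_t$ are i.i.d.\ up to an error $n^{-3}$ in total variation. The expected number of visits to a cell along a progression is at least $3n_j/\ell$. By Chernoff's bound, this number is at least $n_j/\ell$ except with probability $e^{-c(\log n)^2}+n^{-3}$. It remains to sum over the progressions and the cells.

\item Let $\pi_j$ be the $\pi$-measure of the union of the cubes of side $2^{-j}$ that are not heavy. Let $x_j=2^{j(2s+d)}/n$ and fix $a'\in(a,1)$. We claim that
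\begin{equation}\label{light}
\pi_j\leq C\min(1,x_j^{a'}),\qquad j\geq j_0.
\end{equation}
Assume $x_j\leq1$ and set $R=C\log(e/x_j)=O(\log n)$. The complement of $[-R,R]^d$ has $\pi$-measure at most $Cx_j$. A cube that meets $[-R,R]^d$ and is not heavy has $\pi$-measure at most $Cn_j/n$. This is clear when $s\leq1$, since $H=1$. When $s>1$, the density of $\pi$ is a mixture of products of $d$ transition densities. By {\bf H1--H2}, the logarithm of each product has a gradient bounded by $C(1+|x|)^2$. As $R^2\leq2^j$, the cells of the cube have comparable measures, and the assertion follows. There are $O(R^d2^{jd})$ such cubes, so $\pi_j\leq CR^dx_j$. This gives (\ref{light}).

\item If $Q_{j_0}(x)$ is heavy, apply (\ref{full}) with the first $j\geq j_0$ such that $Q_{j+1}(x)$ is not heavy. Otherwise use $e(x)\leq1$. Since $2^{-jsp}\leq(nx_j)^{-a}$,
$$\E\delta^p\leq n^{-2}+\pi_{j_0}+C\sum_{j>j_0}2^{-jsp}\pi_j\leq n^{-2}+Cx_{j_0}^{a'}+Cn^{-a}\sum_jx_j^{-a}\min(1,x_j^{a'}).$$
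The last sum is bounded, because $(x_j)$ is geometric. Moreover $nx_{j_0}$ is bounded by a power of $\log n$. The lemma follows. $\square$
\end{enumerate}

\subsection{Proof of the second part of Theorem \ref{threshold} and of Corollary \ref{sharp}}
The notation of the previous subsections is no longer in use. We perturb the noise density by oscillations of width $\delta$ and height $\delta^\alpha$. We perturb the mean by $O(\delta)$ on many small cubes, so that the law of $v-m_t$ oscillates either in phase with the noise density or in opposition to it. The two cases give different values of $f_X(v)$, but the data cannot tell them apart.

Since $2\leq\alpha<1+d/(2s)$, we have $s<d/2$. Fix a nonzero smooth function $\psi\geq0$, supported in $[-1/2,1/2]^d$, with $|\partial_1\psi|\leq1/2$. On a cube, $z\in[-1,1]^d$ denotes the centered and rescaled coordinate. The following lemma is proved in Section \ref{aux}.

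\begin{lem}\label{whitney}
Let $0<s<d/2$ and $\eta>0$. There exist $\rho\in(0,1/4]$ and $C$ with the following property. For every $\delta=\rho^J$, $J\geq1$, there are a function $h$ from the torus $\R^d/\Z^d$ to $[-2,2]$ and at most $\delta^{-d/s}$ disjoint cubes $Q_a$ in the torus such that:
\begin{enumerate}
\item the cubes have a common volume $\varpi\leq\delta^{d/s-\eta}$ and a total volume $\omega\geq2^{-d}\delta^\eta$;
\item on $Q_a$ we have $h=\delta(4i_a+z_1)$, where $i_a$ is an integer and $|4i_a\delta|\leq1$;
\item for any $\lambda_a\in[0,1]$, the function $h_\lambda$ obtained by adding $\delta\lambda_a\psi(z)$ to $h$ on each $Q_a$ takes its values in $[-2,2]$ and has $\mathcal{C}^s$ norm at most $C$. If $U$ is uniform on the torus, $h_\lambda(U)$ has a density bounded by $C$.
\end{enumerate}
\end{lem}

\subsubsection{Two priors}
Choose $\gamma$ with $\varrho_0<\alpha\gamma<\varrho$. Then choose $\eta\in(0,1/2)$ so small that
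$$\gamma(\alpha+\eta)<\varrho,\qquad\alpha+2\eta<1+\frac d{2s},\qquad\gamma\left(2\alpha+2+\frac ds-\eta\right)>2.$$
Apply Lemma \ref{whitney} with $\rho n^{-\gamma}<\delta\leq n^{-\gamma}$. For a large constant $C$, set
$$M=\lceil C(n\varpi+\log n)\rceil,\qquad\vartheta=\delta\sqrt{M\log n}.$$
We have $n\delta^{2\alpha}\vartheta^2\leq C(n^2\delta^{2\alpha+2+d/s-\eta}+n\delta^{2\alpha+2})(\log n)^2\leq n^{-c}$. Since $n\delta^{2\alpha}\to\infty$, we also have $\vartheta^2\leq n^{-c}$. We can thus fix an integer $k>\alpha$ such that
\begin{equation}\label{three}
n\delta^{2\alpha}\vartheta^2\to0,\qquad n\vartheta^{2k}\to0,\qquad n\delta^{2\alpha+1/2}\to0.
\end{equation}
The last limit comes from $\gamma>2/(4\alpha+1)$.

Let $f_0$ be the convolution of the uniform density on $[-1/2,1/2]$ with a centered logistic density, whose scale is chosen so that $f_0$ has variance $1$. Then $\sum_{i\in\Z}f_0(y+i)=1$, the tails of $f_0$ are exponential, and $|f_0^{(i)}|\leq C_if_0$ for all $i$. In particular the derivatives of $\log f_0$ are bounded. Let $\varphi$ be smooth, supported in $[-1,1]$ and equal to $y^k$ on $[-1/2,1/2]$. For signs $\xi_i=\pm1$, indexed by the integers $i$ with $|4i\delta|\leq1$, set
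$$g_\xi(y)=\sum_i\xi_i\varphi(y/\delta-4i),\qquad\chi_\xi(y)=\sum_{l=0}^3(-1)^l\binom3lg_\xi(y-5l),\qquad f_\xi=f_0+\delta^\alpha\chi_\xi.$$
Since $\chi_\xi$ is a third difference with integer step, its moments of orders $0,1,2$ vanish and $\sum_{i\in\Z}\chi_\xi(y+i)=0$. It is bounded, has a fixed compact support and coincides with $g_\xi$ on $[-2,2]$.

We consider the models (\ref{charn}) with $m=v-h_\lambda$, $\sigma=1$ and noise density $f_\xi$. As the periodization of $f_\xi$ is constant, $X_t$ modulo $1$ is uniform given the past. So these variables are i.i.d., the vector $\mathbf{U}_t=\mathbf{X}_t$ modulo $\Z^d$ is uniform on the torus, and
\begin{equation}\label{func}
f_X(v)=\int f_0(h_\lambda(u))du+\delta^\alpha\int g_\xi(h_\lambda(u))du .
\end{equation}

For large $B$, assumptions {\bf H1}, {\bf H2} and {\bf A3} hold, and these models belong to $\cM_0$. They also belong to $\cM_1$. Indeed, a nontrivial linear relation between the functions $D_jF$ associated with $f_0$ would be a linear differential equation for $f_0$ with polynomial coefficients. A meromorphic solution of such an equation has finitely many poles. But $f_0$ is a difference of two shifted logistic distribution functions and has infinitely many poles. The Gram matrix of {\bf A4} is thus invertible for $f_0$. That of $f_\xi$ differs from it by $O(\delta)$.

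Let $\nu_+$ and $\nu_-$ be the probability measures on $\{0,1/k,\ldots,1\}$ that give mass $2^{1-k}\binom ki$ to $i/k$ when $k-i$ is even and odd, respectively. Their moments agree up to order $k-1$, so
\begin{equation}\label{match}
\left|\int g\,d(\nu_+-\nu_-)\right|\leq C\sup_{[0,1]}|g^{(k)}|
\end{equation}
for smooth $g$. For $\tau=\pm1$, the \emph{prior of sign $\tau$} is defined as follows. The $\xi_i$ are independent symmetric signs. Given $\xi$, the $\lambda_a$ are independent, and $\lambda_a$ has law $\nu_{\tau\xi_{i_a}}$.

\subsubsection{The priors separate the marginal density}
Let $\Phi(x)$ be the mean of $\varphi(z_1+x\psi(z))$ over $z\in[-1,1]^d$, for $x\in[0,1]$. The map $z_1\mapsto z_1+x\psi(z)$ is increasing and is the identity outside $[-1/2,1/2]$. Hence $\Phi$ is a polynomial of degree $k$, whose leading coefficient is the mean of $\psi^k$. It follows that $\Delta=\frac12\int\Phi\,d(\nu_+-\nu_-)>0$.

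Changing one $\lambda_a$ changes (\ref{func}) by at most $C\delta\varpi$. So the conditional variance of $f_X(v)$ given $\xi$ is at most $C\delta^2\varpi$. By (\ref{match}), the conditional mean of the first integral in (\ref{func}) is $\theta_n+O(\delta^k)$, where $\theta_n$ depends neither on $\xi$ nor on $\tau$. Writing $\nu_{\pm}=\frac12(\nu_++\nu_-)\pm\frac12(\nu_+-\nu_-)$, we see that the conditional mean of the second integral is $\tau\omega\Delta+\sum_i\xi_ic_i$. Here $c_i$ is the mean of $\int\varphi(h_\lambda(u)/\delta-4i)du$ when the $\lambda_a$ have law $\frac12(\nu_++\nu_-)$. The density bound of Lemma \ref{whitney} gives $c_i=O(\delta)$, so $\sum_i\xi_ic_i$ has variance $O(\delta)$. Under the prior of sign $\tau$, we therefore have
\begin{align}
f_X(v)&=\theta_n+\tau\omega\Delta\delta^\alpha+O_\P\left(\delta^k+\delta^{\alpha+1/2}+\delta^{1+d/(2s)-\eta/2}\right)\nonumber\\
&=\theta_n+(\tau+o_\P(1))\,\omega\Delta\delta^\alpha.\label{separ}
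\end{align}
Moreover $n^\varrho\omega\delta^\alpha\to\infty$.

\subsubsection{Approximation of the predictive densities}
We allow the statistician to observe $\mathbf{U}_1$ in addition to $X_1,\ldots,X_n$. The likelihood is then $\prod_{t=1}^nf_\xi(X_t-v+h_\lambda(\mathbf{U}_t))$. Fix $\tau$. Let $\P_\xi$ be the law of the data given $\xi$, with $\lambda$ integrated out. Let $\Q$ be their law when the noise density is $f_0$ and the $\lambda_a$ are i.i.d.\ with law $\nu_+$. Note that $\Q$ does not depend on $\tau$. Denote by $p_t$ and $q_t$ the conditional densities of $X_t-v$ given the earlier data, under $\P_\xi$ and under $\Q$. Both lie between $cf_0$ and $Cf_0$, and $|q_t'|\leq Cq_t$.

Let $u_{t,\xi}(y)$ be the mean of $\chi_\xi(y+h_\lambda(\mathbf{U}_t))$ under the \emph{prior} law of $\lambda$ given $\xi$. It has integral $0$ and $|u_{t,\xi}|\leq Cf_0$. We can thus define a law $\widetilde\P_\xi$ under which $\mathbf{U}_1$ is uniform and the conditional densities are $\widetilde p_t=q_t+\delta^\alpha u_{t,\xi}\geq cf_0$. We show that, uniformly in $\xi$,
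\begin{equation}\label{kl}
\mathrm{KL}(\P_\xi,\widetilde\P_\xi)\to0.
\end{equation}

If $\mathbf{U}_t$ belongs to none of the cubes, then $p_t=\widetilde p_t$. Suppose that $\mathbf{U}_t\in Q_a$. For $x\in[0,1]$, write $h^x=h+\delta x\psi(z)$ on $Q_a$, and set
$$\Lambda(x)=\sum_{t'}\log\frac{f_0(X_{t'}-v+h^x(\mathbf{U}_{t'}))}{f_0(\ep_{t'})},\qquad\Gamma(x)=\sum_{t'}\log\frac{f_\xi}{f_0}\left(X_{t'}-v+h^x(\mathbf{U}_{t'})\right).$$
The sums run over the times $1\leq t'<t$ such that $\mathbf{U}_{t'}\in Q_a$. The argument in these sums equals $\ep_{t'}+\delta(x-\lambda_a)\psi(z_{t'})$, where $z_{t'}$ is the coordinate of $\mathbf{U}_{t'}$ and $\lambda_a$ is the true parameter. In particular $\Lambda(\lambda_a)=0$. We claim that, for any true $\lambda$, with probability at least $1-n^{-2}$ we have for all $t\leq n$
\begin{equation}\label{good}
\sup_{[0,1]}|\Lambda^{(i)}|\leq C\vartheta^i\quad(1\leq i\leq k),\qquad\max_{0\leq i\leq k}|\Gamma(i/k)|\leq C\delta^{\alpha-1}\vartheta.
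\end{equation}

Along arithmetic progressions of step $d$, the vectors $\mathbf{U}_t$ are i.i.d. By Chernoff's bound, no cube is visited more than $M$ times, except with probability $n^{-3}$. Then $|\Lambda^{(i)}|\leq CM\delta^i\leq C\vartheta^i$ for $i\geq2$. The terms of $\Lambda'(\lambda_a)$ are bounded by $C\delta$. Their conditional means are $O(\delta^{\alpha+1})$, because $\int f_\xi f_0'/f_0=O(\delta^\alpha)$. The terms of $\Gamma(x)$ are bounded by $C\delta^\alpha$. Their conditional means are also $O(\delta^{\alpha+1})$, because for $y_0=O(\delta)$,
$$\int f_\xi(y-y_0)\log\frac{f_\xi}{f_0}(y)dy=\delta^\alpha\int\chi_\xi(y)(1+O(\delta))dy+O(\delta^{2\alpha})=O(\delta^{\alpha+1}).$$
Apply the maximal Azuma--Hoeffding inequality to the first $M$ visits of each cube, and sum over the cubes, whose number is polynomial in $n$. Except with probability $n^{-3}$, we get
$$|\Lambda'(\lambda_a)|\leq C\delta\sqrt{M\log n}+CM\delta^{\alpha+1},\qquad|\Gamma(i/k)|\leq C\delta^\alpha\sqrt{M\log n}+CM\delta^{\alpha+1}.$$
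Since $M\delta^2\leq\vartheta^2\leq\vartheta$, (\ref{good}) follows.

The likelihood factorizes over the cubes. Let $\nu=\nu_{\tau\xi_{i_a}}$, and let $\pi_1,\pi_2,\pi_3$ be the probability measures proportional to $e^{\Lambda+\Gamma}\nu$, $e^\Lambda\nu$ and $e^\Lambda\nu_+$. With $h^x=h^x(\mathbf{U}_t)$, Bayes' formula gives $p_t(y)=\int f_\xi(y+h^x)\pi_1(dx)$ and $q_t(y)=\int f_0(y+h^x)\pi_3(dx)$. Hence
\begin{align*}
p_t(y)-\widetilde p_t(y)&=\delta^\alpha\int\chi_\xi(y+h^x)(\pi_1-\nu)(dx)+\int f_0(y+h^x)(\pi_1-\pi_2)(dx)\\
&\quad+\int f_0(y+h^x)(\pi_2-\pi_3)(dx).
\end{align*}
We bound the three terms under (\ref{good}).
\begin{itemize}
\item The total variation of $\pi_1-\nu$ is $O(\vartheta)$. So the first term is at most $C\delta^\alpha\vartheta f_0(y)$ in absolute value.
\item The total variation of $\pi_1-\pi_2$ is $O(\delta^{\alpha-1}\vartheta)$, and the oscillation of $x\mapsto f_0(y+h^x)$ is at most $C\delta f_0(y)$. So the second term has the same bound.
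\item The $k$-th derivatives of $e^{\Lambda(x)}$ and of $e^{\Lambda(x)}f_0(y+h^x)/f_0(y)$ are $O(\vartheta^k)$, and $e^\Lambda\geq1/2$. By (\ref{match}), the third term is at most $C\vartheta^kf_0(y)$ in absolute value.
\end{itemize}
When (\ref{good}) fails, we still have $|p_t-\widetilde p_t|\leq Cf_0$. By the chain rule,
$$\mathrm{KL}(\P_\xi,\widetilde\P_\xi)\leq\sum_{t=1}^n\E\int\frac{(p_t-\widetilde p_t)^2}{\widetilde p_t}\leq Cn\left(\delta^{2\alpha}\vartheta^2+\vartheta^{2k}+n^{-2}\right),$$
and (\ref{kl}) follows from (\ref{three}).

\subsubsection{End of the proof}
We compare the average of the laws $\widetilde\P_\xi$ with $\Q$ by the second moment method. Let $Z_\xi=d\widetilde\P_\xi/d\Q$. We can write
$$u_{t,\xi}(y)=\sum_{l=0}^3(-1)^l\binom3l\sum_i\xi_i\,\varphi_{t,\xi}\left(\frac{y+y_t-5l}\delta-4i\right).$$
Here $y_t=4i_a\delta$ and $\varphi_{t,\xi}=\int\varphi(\cdot+z_1+x\psi(z))\nu(dx)$ if $\mathbf{U}_t\in Q_a$, while $y_t=h(\mathbf{U}_t)$ and $\varphi_{t,\xi}=\varphi$ otherwise. In both cases $y_t$ does not depend on $\xi$, and $\varphi_{t,\xi}$ is bounded and supported in $[-2,2]$. So terms with different pairs $(l,i)$ do not overlap, and
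$$\int\frac{u_{t,\xi}u_{t,\xi'}}{q_t}=\delta\sum_i\xi_i\xi_i'd_i,\qquad d_i=\sum_{l=0}^3\binom3l^2\int\frac{\varphi_{t,\xi}(y)\varphi_{t,\xi'}(y)}{q_t(5l-y_t+\delta(4i+y))}dy.$$
On compact sets, $1/q_t$ is uniformly bounded and Lipschitz. Thus $|d_i|\leq C$ and $|d_{i+1}-d_i|\leq C\delta$. Summation by parts bounds the integral by $C\delta S$, where $S=\max_j|\sum_{i\leq j}\xi_i\xi_i'|$ does not depend on the data. Taking conditional expectations successively, we get
$$\E_\Q[Z_\xi Z_{\xi'}]\leq\left(1+C\delta^{2\alpha+1}S\right)^n\leq\exp\left(Cn\delta^{2\alpha+1/2}\cdot\sqrt\delta S\right).$$
For independent $\xi$ and $\xi'$, Hoeffding's maximal inequality gives $\P(\sqrt\delta S>x)\leq2e^{-x^2/2}$. By (\ref{three}), the mean of the right-hand side tends to $1$. Therefore the $\chi^2$ divergence between the average of the $\widetilde\P_\xi$ and $\Q$ tends to $0$.

With (\ref{kl}) and Pinsker's inequality, this shows that under each of the two priors the law of the data is at total variation distance $o(1)$ from $\Q$. Given an estimator $T_n$, guess $\tau$ by the sign of $T_n-\theta_n$. Under one of the two priors, this guess is wrong with probability at least $1/2-o(1)$. By (\ref{separ}), a wrong guess implies $|T_n-f_X(v)|\geq n^{-\varrho}$, outside an event of probability $o(1)$. This proves (\ref{lower}).

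For Corollary \ref{sharp}, take $d=1$ and $s<1/(2\alpha-2)$, and choose $\gamma$ and $\varrho$ with $\max(\varrho_0,\alpha\gamma_1)<\alpha\gamma<\varrho<1/2$. In all the models above, the known predictor $\overline m=v-h$, $\overline\sigma=1$ satisfies $e_t\leq\delta\Vert\psi\Vert_\infty\leq n^{-\gamma_1}$. $\square$

\subsection{Proof of the auxiliary Lemma \ref{whitney}}\label{aux}
\begin{enumerate}
\item We start with an approximation property. Let $W_0$ be a smooth function on the torus, or on a neighborhood of $[-1,1]^d$. Let $A$ be a closed subset of the torus or of the cube, containing the boundary in the second case, on which $\nabla W_0$ does not vanish. Then $W_0$ has arbitrarily small uniform perturbations $W$, supported in a fixed compact set disjoint from $A$, such that $W(U)$ has a bounded density for a uniform $U$. We can take $W$ smooth if $d\geq3$ and Lipschitz if $d\leq2$.

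Indeed, $W_0$ can be approximated in $\mathcal{C}^1$ by smooth functions $W_1$ whose critical points are nondegenerate \citep[Corollary 6.8]{Mil}. Take $W=W_0+\phi(W_1-W_0)$, where the cutoff $\phi$ equals $1$ near the critical set of $W_0$ and $0$ near $A$. If $W_1$ is close enough to $W_0$, the critical points of $W$ lie in the interior of $\{\phi=1\}$. They are thus nondegenerate and finitely many.

Near a regular point, the image of Lebesgue measure has a bounded density. Near a critical point, Morse's lemma gives coordinates in which $W$ is a constant plus $\mathcal{Q}(y)=\sum\pm y_i^2$. If $d\geq3$, two of the signs agree, and the density is bounded because that of $y_1^2+y_2^2$ is. If $d\leq2$, replace $\mathcal{Q}(y)$ by $\mathcal{Q}(y)\max(1,c/|y|)$ with $c$ small and $|y|$ the Euclidean norm. This function is Lipschitz. For $|y|<c$ it equals $\pm c|y|$, or $\pm c|y|\cos2\theta$ in polar coordinates. In the last case it has the same distribution on the disc as $cy_1$. In all cases the density is bounded.

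\item We next build one step of the construction. Let $L$ be a large integer, $\rho=1/(4L)$ and $r=(2\rho)^{1/s}$. Since $s<d$, we have $Lr^d\to0$ as $L\to\infty$. In $[-1,1]^d$, choose $L\lfloor8^{-d}/(Lr^d)\rfloor$ subcubes of side $2r$, centered at distinct points of $3r\Z^d\cap[-1/2,1/2]^d$. They occupy a fraction $\kappa\in[8^{-d}/2,8^{-d}]$ of the volume. Choose $L$ distinct multiples of $4\rho$ in $[-1/2,1/2]$, called levels, and assign each level to the same number of subcubes. We fix $L$ so large that $\kappa\geq\rho^\eta$ and $2^{d/s}\leq\rho^{-\eta}$.

Using cutoffs and then the first point, we obtain a function $W:[-1,1]^d\to[-1,1]$ with three properties. It equals $z_1$ near the boundary. On a subcube of level $c$ and with coordinate $z'$, it equals $c+\rho z_1'$. Finally $W(U)$ has a bounded density. In the same way, there is a function $h^{(0)}$ from the torus to $[-2,2]$, equal to $z_1=4u_1$ on $[-1/4,1/4]^d$, such that $h^{(0)}(U)$ has a bounded density. Both functions are of class $\mathcal{C}^s$, since $s<1$ when $d\leq2$.

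\item We iterate. The cube $[-1/4,1/4]^d$ has generation $0$, and the subcubes of a cube of generation $j$ have generation $j+1$. We obtain $h^{(j+1)}$ from $h^{(j)}$ by adding $\rho^j(W(z)-z_1)$ on each cube of generation $j$. Since $1/\rho$ is an integer, induction shows that on each cube of generation $j$ the function $h^{(j)}$ has the form $\rho^j(4i+z_1)$ with $i\in\Z$, and has values in $[-1,1]$.

We take $h=h^{(J)}$, and for $Q_a$ the cubes of generation $J$. Their number is at most $r^{-Jd}\leq\delta^{-d/s}$. Their volume is at most $r^{Jd}=2^{Jd/s}\delta^{d/s}\leq\delta^{d/s-\eta}$. Their total volume is $2^{-d}\kappa^J\geq2^{-d}\delta^\eta$. This gives the first two assertions.

\item The terms added at generation $j$ have disjoint supports, so their sum has $\mathcal{C}^s$ norm at most $C\rho^jr^{-js}=C2^{-j}$. The same bound holds, with $j=J$, for the terms $\delta\lambda_a\psi(z)$. Hence the $\mathcal{C}^s$ norm of $h_\lambda$ is bounded.

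On a cube of generation $j$ where $h^{(j)}=\rho^j(4i+z_1)$, consider $\rho^{-j}h_\lambda-4i$ as a random variable under the uniform law on the cube. Let $\Theta_j$ be the supremum of its density, over all the cubes of generation $j$. For $j=J$ this variable is $z_1+\lambda_a\psi(z)$. It has values in $[-1,1]$ and slope at least $1/2$ in $z_1$, so $\Theta_J\leq1$. By downward induction the variable has values in $[-1,1]$ for every $j$. Subcubes with different levels therefore give disjoint ranges of values, and
$$\Theta_j\leq C+\frac\kappa L\cdot\frac{\Theta_{j+1}}\rho=C+4\kappa\Theta_{j+1}\leq C+\frac12\Theta_{j+1}.$$
Hence $\Theta_0$ is bounded uniformly in $J$ and $\lambda$. Outside the cube of generation $0$ we have $h_\lambda=h^{(0)}$. The third assertion follows. $\square$
\end{enumerate}

\begin{thebibliography}{99}
\bibitem[Balakrishnan et al.(2023)]{BKW} S. Balakrishnan, E. H. Kennedy and L. Wasserman. The fundamental limits of structure-agnostic functional estimation. arXiv:2305.04116, 2023.
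\bibitem[Bonhomme et al.(2024)]{BJW} S. Bonhomme, K. Jochmans and M. Weidner. A Neyman-orthogonalization approach to the incidental parameter problem in likelihood models. arXiv:2412.10304, 2024 (revised 2026).
\bibitem[Escanciano and Jacho-Ch\'avez(2012)]{EJ} J. C. Escanciano and D. T. Jacho-Ch\'avez. $\sqrt n$-uniformly consistent density estimation in nonparametric regression models. \emph{J. Econometrics}, 167:305--316, 2012.
\bibitem[Frees(1994)]{Frees} E. W. Frees. Estimating densities of functions of observations. \emph{J. Amer. Statist. Assoc.}, 89:517--525, 1994.
\bibitem[Gin\'e and Mason(2007)]{GM} E. Gin\'e and D. M. Mason. On local $U$-statistic processes and the estimation of densities of functions of several sample variables. \emph{Ann. Statist.}, 35:1105--1145, 2007.
\bibitem[Ibragimov(1962)]{Ibr} I. A. Ibragimov. Some limit theorems for stationary processes. \emph{Theory Probab. Appl.}, 7:349--382, 1962.
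\bibitem[Ibragimov et al.(1986)]{INK} I. A. Ibragimov, A. S. Nemirovski and R. Z. Khasminskii. Some problems on nonparametric estimation in Gaussian white noise. \emph{Theory Probab. Appl.}, 31:391--406, 1986.
\bibitem[Jin et al.(2025)]{JMS} J. Jin, L. Mackey and V. Syrgkanis. It's hard to be normal: the impact of noise on structure-agnostic estimation. arXiv:2507.02275, 2025.
\bibitem[Kim et al.(2015)]{KZW} K. H. Kim, T. Zhang and W. B. Wu. Parametric specification test for nonlinear autoregressive models. \emph{Econometric Theory}, 31:1078--1101, 2015.
\bibitem[Koltchinskii and Zhilova(2018)]{KZ} V. Koltchinskii and M. Zhilova. Efficient estimation of smooth functionals in Gaussian shift models. arXiv:1810.02767, 2018.
\bibitem[Lepski et al.(1999)]{LNS} O. Lepski, A. Nemirovski and V. Spokoiny. On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields}, 113:221--253, 1999.
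\bibitem[Li and Tu(2016)]{LT} S. Li and Y. Tu. $\sqrt n$-consistent density estimation in semiparametric regression models. \emph{Comput. Statist. Data Anal.}, 104:91--109, 2016.
\bibitem[Mackey et al.(2018)]{MSZ} L. Mackey, V. Syrgkanis and I. Zadik. Orthogonal machine learning: power and limitations. In \emph{Proceedings of the 35th International Conference on Machine Learning}, 2018.
\bibitem[Milnor(1963)]{Mil} J. Milnor. \emph{Morse Theory}. Princeton University Press, 1963.
\bibitem[Robins et al.(2008)]{RLTV} J. Robins, L. Li, E. Tchetgen and A. van der Vaart. Higher order influence functions and minimax estimation of nonlinear functionals. arXiv:0805.3040, 2008.
\bibitem[Saavedra and Cao(1999)]{SC} A. Saavedra and R. Cao. Rate of convergence of a convolution-type estimator of the marginal density of a MA(1) process. \emph{Stochastic Process. Appl.}, 80:129--155, 1999.
\bibitem[Schick and Wefelmeyer(2007)]{SW07} A. Schick and W. Wefelmeyer. Uniformly root-$n$ consistent density estimators for weakly dependent invertible linear processes. \emph{Ann. Statist.}, 35:815--843, 2007.
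\bibitem[Schick and Wefelmeyer(2013)]{SW13} A. Schick and W. Wefelmeyer. Uniform convergence of convolution estimators for the response density in nonparametric regression. \emph{Bernoulli}, 19:2250--2276, 2013.
\bibitem[St{\o}ve and Tj{\o}stheim(2012)]{ST} B. St{\o}ve and D. Tj{\o}stheim. A convolution estimator for the density of nonlinear regression observations. \emph{Scand. J. Stat.}, 39:282--304, 2012.
\bibitem[Truquet(2016)]{Tru} L. Truquet. Root-$n$ consistent estimation of the marginal density in some time series models. arXiv:1610.09272, 2016. Revised version in \emph{Bernoulli}, 25:2107--2136, 2019.
\bibitem[Waterman and Lindsay(1996)]{WL} R. P. Waterman and B. G. Lindsay. Projected score methods for approximating conditional scores. \emph{Biometrika}, 83:1--13, 1996.
\bibitem[Wedin(1972)]{Wed} P.-\AA. Wedin. Perturbation bounds in connection with singular value decomposition. \emph{BIT}, 12:99--111, 1972.
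\bibitem[Whitney(1935)]{Whi} H. Whitney. A function not constant on a connected set of critical points. \emph{Duke Math. J.}, 1:514--517, 1935.
\bibitem[Zhao(2010)]{Zhao} Z. Zhao. Density estimation for nonlinear parametric models with conditional heteroscedasticity. \emph{J. Econometrics}, 155:71--82, 2010.
\bibitem[Zhao and Hernandez-Bejarano(2026)]{ZH} Z. Zhao and M. D. Hernandez-Bejarano. Density estimation and specification testing for nonparametric regression models. Working paper 1358, Banco de la Rep\'ublica, 2026.
\end{thebibliography}

\end{document}
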